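\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\IK}{{\mathbb K}}
\newcommand{\IG}{{\mathbb G}}
\newcommand{\IH}{{\mathbb H}}
\newcommand{\IM}{{\mathbb M}}
\newcommand{\IF}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fD}{{\mathfrak D}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Cs}{C$^\ast$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
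\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{alem}{Lemma A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title[Intermediate \Cs-algebras and compact quantum groups]{Intermediate \Cs-algebras of inclusions arising from compact quantum group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a minimal action of a compact quantum group on a factor, intermediate subfactors correspond to coideals, by theorems of Izumi-Longo-Popa and Tomatsu. We consider the same problem for minimal actions on \Cs-algebras with simple fixed point algebras, where Mukohara and Izumi treated compact groups acting on separable algebras. We prove the Galois correspondence for every compact quantum group of Kac type, with no countability assumption, and for $SU_q(2)$ and the free quantum groups. We then show that it fails for general compact quantum groups. In particular, an intermediate inclusion of an irreducible discrete inclusion of simple \Cs-algebras need not be discrete, although it always is in the unimodular case.
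\end{abstract}
\maketitle

\section{Introduction}
A basic problem about an inclusion of operator algebras is to find all of its intermediate algebras. For a minimal action of a compact group, or of a compact Kac algebra, on a factor, the problem was solved by Izumi-Longo-Popa \cite{ILP}. Tomatsu \cite{To} extended their Galois correspondence to all compact quantum groups.

For simple \Cs-algebras, finite groups were treated by Izumi \cite{I1} and discrete groups by Cameron-Smith \cite{CS}. Mukohara \cite{Mu} established the correspondence for second countable compact groups under an averaging condition, her Condition ($*$). By Izumi's theorem \cite{I2}, which rests on \cite{BEK}, this condition holds for every faithful action $G\curvearrowright A$ with $A$ separable, $A^G$ simple and $M(A)\cap(A^G)'=\IC$. More recently, Kwa\'sniewski-Meyer \cite{KM} described the intermediate algebras of regular \Cs-irreducible inclusions, which covers compact abelian groups. Hern\'andez Palomares and Mukohara \cite{HM} proved that all intermediate algebras of an irreducible discrete inclusion $B\subset A$ are simple when $B$ is separable and simple. The intermediate inclusions which are themselves discrete are classified in \cite{HN}, and the introduction of \cite{Mu} asks whether there can be any others. In this article we answer this question, and we decide whether the theorems of \cite{ILP} and \cite{To} for quantum groups carry over to \Cs-algebras: the first does, and the second does not.

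In Section \ref{sec av}, we prove an averaging theorem for arbitrary \Cs-correspondences over a simple \Cs-algebra. It replaces Condition ($*$) and the proper outerness theorems of \cite{BEK,I2,HM}, none of which is used below. In Section \ref{sec disc}, we apply it to discrete inclusions. We call such an inclusion balanced if its modular operator is a scalar on each multiplicity space (Definition \ref{def disc}). Unimodular inclusions and multiplicity free inclusions are balanced.

\begin{thm*}[Theorem \ref{balanced}]
Let $B\subset A$ be a balanced irreducible discrete inclusion, where $B$ is $\sigma$-unital and simple. For every intermediate \Cs-algebra $D$, the inclusion $B\subset D$ is discrete and there is a conditional expectation from $A$ onto $D$.
\end{thm*}

In Section \ref{sec galois}, we deduce the following Galois correspondence. The algebra $A(\cC)$ attached to a coideal $\cC$ is defined in Section \ref{sec cqg}.

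\begin{thm*}[Theorem \ref{main}]
Let a compact quantum group $\IG$ act faithfully on a \Cs-algebra $A$, with $A^\IG$ simple and $M(A)\cap(A^\IG)'=\IC$. If $\IG$ is of Kac type, or if its dual is centrally weakly amenable, then $\cC\mapsto A(\cC)$ is a bijection from the coideals of $\IG$ onto the intermediate \Cs-algebras of $A^\IG\subset A$.
\end{thm*}

For compact groups, this is the theorem of Mukohara and Izumi without separability of $A$ and without second countability of the group (Corollary \ref{cor group}). In view of \cite{To}, one would expect the hypothesis on $\IG$ to be superfluous. In Section \ref{sec counter}, we show that it is not.

\begin{thm*}[Theorem \ref{counter}]
There is a faithful action of a compact quantum group $\IG$ on a unital separable simple \Cs-algebra $A$, with $A^\IG$ simple and $A\cap(A^\IG)'=\IC$, having an intermediate \Cs-algebra $D$ which is not of the form $A(\cC)$. The inclusion $A^\IG\subset A$ is discrete, and $A^\IG\subset D$ is not.
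\end{thm*}

The quantum group in this theorem is a wreath product over one of Osajda's non-exact groups \cite{Os}. We do not determine exactly which compact quantum groups satisfy the Galois correspondence. For instance, the case of $SU_q(n)$ with $n\geq3$ and $0<q<1$ is left open.

\section{Preliminaries}
\subsection{Notations}
Tensor products $\otimes$ of \Cs-algebras are minimal, and $\odot$ is the algebraic tensor product. We write $\IM_n$ for the $n\times n$ matrices and $\IK$ for the compact operators on $l^2$. All inclusions $B\subset A$ are nondegenerate, so that $M(B)\subset M(A)$, and conditional expectations are extended strictly to multiplier algebras. An inclusion is irreducible if $M(A)\cap B'=\IC$.

Let $B$ be $\sigma$-unital and simple. A \emph{column} is a sequence $s=(s_i)_i$ in $M(B)$ with $\sum_is_i^*s_i=1$ in the strict topology. Every nonzero closed right ideal of $B$ contains a column \cite[Lemma 2.3]{Br}. Let $a\in M(B)_+$ have norm one and let $\delta>0$. Taking the right ideal generated by $(a-1+\delta)_+B$, we get a column with
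\begin{equation}\label{column}
\Big\|1-\sum_is_i^*as_i\Big\|\leq\delta.
\end{equation}

\subsection{Finite index endomorphisms}
Let $B$ be $\sigma$-unital, simple and stable. A conditional expectation $F$ has finite index if $\lambda F-\id$ is completely positive for some $\lambda>0$. An endomorphism $\rho$ of $B$ has finite index if there is such an expectation $E_\rho\colon B\to\rho(B)$. We put
\[
(\rho,\sigma):=\{T\in M(B)\mid T\rho(b)=\sigma(b)T\text{ for all }b\in B\},
\]
and call $\rho$ irreducible if $(\rho,\rho)=\IC$. We use the following results of Izumi.
\begin{itemize}
\item[(F1)] Every finite index endomorphism, in particular a composition of two such, is a finite direct sum $\sum_lS_l\tau_l(\cdot)S_l^*$ of irreducible ones \cite[Lemma 4.1]{I1}.
\item[(F2)] An irreducible finite index $\rho$ has an irreducible finite index conjugate $\overline\rho$, with isometries $R_\rho\in(\id,\overline\rho\rho)$ and $\overline R_\rho\in(\id,\rho\overline\rho)$ such that $\overline R_\rho^*\rho(R_\rho)=d(\rho)^{-1}>0$. Conjugation is an involution on unitary equivalence classes \cite[Lemma 4.4]{I1}.
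\item[(F3)] If $B\subset C$ is irreducible and has a conditional expectation of finite index, then $C$ is simple \cite[Theorem 3.3]{I1}.
\end{itemize}

\subsection{Compact quantum group actions}\label{sec cqg}
We follow \cite{NT}. For a compact quantum group $\IG$, we denote by $C(\IG)$ the reduced \Cs-algebra, by $\cO(\IG)$ the dense Hopf $*$-algebra, and by $h$ the Haar state. An irreducible unitary representation $u=(u_{ij})$ has a positive invertible matrix $Q$ with $\Tr\,Q=\Tr\,Q^{-1}$. In a basis diagonalizing $Q$, we have
\begin{equation}\label{haar}
h(u_{ik}u_{jl}^*)=\delta_{ij}\delta_{kl}\frac{Q_k}{\Tr\,Q},\qquad h(u_{jk}c)=Q_jQ_k\,h(cu_{jk})\quad(c\in C(\IG)).
\end{equation}
The quantum group is of Kac type if $Q=1$ for all $u$. Its dual is \emph{centrally weakly amenable} if there is a net of finitely supported functions $\theta_\nu$ on the irreducible representations, converging pointwise to $1$, such that the maps $u_{ij}\mapsto\theta_\nu(u)u_{ij}$ are uniformly completely bounded on $C(\IG)$.

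An action on $A$ is an injective $*$-homomorphism $\alpha\colon A\to A\otimes C(\IG)$ with $(\alpha\otimes\id)\alpha=(\id\otimes\Delta)\alpha$ such that $\alpha(A)(1\otimes C(\IG))$ spans a dense subspace. It is \emph{faithful} if the slices $(\omega\otimes\id)\alpha(x)$, for $\omega\in A^*$ and $x\in A$, generate $C(\IG)$. The map $E=(\id\otimes h)\alpha$ is a faithful conditional expectation onto the fixed point algebra $A^\IG$. The spectral subspace $A_u$ is spanned by the entries of the rows $(x_j)$ with $\alpha(x_j)=\sum_ix_i\otimes u_{ij}$, and $A_\alg=\sum_uA_u$ is a dense $*$-subalgebra.

A \emph{coideal} is a unital $*$-subalgebra $\cC\subset\cO(\IG)$ with $\Delta(\cC)\subset\cO(\IG)\odot\cC$. As a vector space, it has the form
\begin{equation}\label{coideal}
\cC=\mathrm{span}\Big\{\sum_ju_{ij}\eta_j\;\Big|\;u\text{ irreducible},\ 1\leq i\leq\dim u,\ \eta\in L_u\Big\}
\end{equation}
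for unique subspaces $L_u\subset\IC^{\dim u}$. We put
\[
A_\alg(\cC):=\{x\in A_\alg\mid\alpha(x)\in A\odot\cC\},\qquad A(\cC):=\overline{A_\alg(\cC)}.
\]

\subsection{Reduced free products}
A reduced free product of faithful states is faithful \cite{Dy}. Conversely, \Cs-subalgebras which are free for a faithful state $\phi$ generate their reduced free product. If $a_1,\dots,a_n$ are self-adjoint, centered and free for a faithful state $\phi$, then Voiculescu's inequality \cite{Vo} says that
\begin{equation}\label{voi}
\Big\|\sum_ia_i\Big\|\leq\max_i\|a_i\|+2\Big(\sum_i\phi(a_i^2)\Big)^{1/2}.
\end{equation}

\section{Averaging in Hilbert \Cs-bimodules}\label{sec av}
Let $B$ be a $\sigma$-unital simple \Cs-algebra, and let $Y$ be a right Hilbert $B$-module with a nondegenerate left action of $B$. The space $M(Y)$ of adjointable maps $B\to Y$ is an $M(B)$-bimodule. An element $y\in M(Y)$ is \emph{central} if $by=yb$ for all $b\in B$. A column $s$ defines isometries $B\to l^2\otimes B$ and $Y\to l^2\otimes Y$, and hence a contraction
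\[
\Phi_s(y):=\sum_is_i^*ys_i
\]
of $M(Y)$. The family of these maps is closed under compositions and convex combinations.

The first step of the next proof is in the spirit of \cite[Lemma 1.1]{Ki}. No assumption is made on the index of $Y$.

\begin{thm}\label{average}
For every $y\in M(Y)$, the norm closure $K$ of $\{\Phi_s(y)\mid s\text{ is a column}\}$ contains a central element.
\end{thm}
\begin{proof}
The set $K$ is convex and invariant under every $\Phi_s$. Put $\mu:=\inf_{w\in K}\|w\|$. Fix an irreducible representation $\pi$ of $B$ on $H$, and let $\pi_Y$ be the representation of $B$ on $H_Y:=Y\otimes_\pi H$. As $\pi$ is faithful, $M(Y)$ embeds isometrically in the bounded operators $H\to H_Y$. Let $Z$ be the space of intertwiners from $\pi$ to $\pi_Y$. By Schur's lemma, $Z$ is a Hilbert space for the operator norm, and $\langle z\xi,z'\eta\rangle=\langle z,z'\rangle\langle\xi,\eta\rangle$. For a unit vector $\xi\in H$, let $e_\xi$ be the projection onto $Z\xi$.

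First, we show that
\begin{equation}\label{lower}
\|e_\xi w\xi\|\geq\mu\quad\text{for all }w\in K\text{ and all unit vectors }\xi\in H.
\end{equation}
The state $\psi=\langle\pi(\cdot)\xi,\xi\rangle$ of $M(B)$ is pure. By \cite[Proposition 2.2]{AAP}, there is a decreasing net $(a_\lambda)$ of positive elements of norm one in $M(B)$ with $\|a_\lambda(x-\psi(x))a_\lambda\|\to0$ for all $x\in M(B)$. Let $e$ be the strong limit of $\pi_Y(a_\lambda)$. Then $e\pi_Y(x)e=\psi(x)e^2$. So for $\zeta$ in the range of $e$, the map $\pi(x)\xi\mapsto\pi_Y(x)\zeta$ belongs to $Z$. This gives $e=ee_\xi$. Given $\epsilon>0$, we can therefore choose $\lambda$ with
\[
\psi(\langle a_\lambda w,a_\lambda w\rangle)^{1/2}=\|\pi_Y(a_\lambda)w\xi\|<\|e_\xi w\xi\|+\epsilon,
\]
and then $\nu\geq\lambda$ with $\|a_\lambda wa_\nu\|<\|e_\xi w\xi\|+\epsilon$. Take a column $s$ satisfying (\ref{column}) for $a=a_\nu$ and $\delta=\epsilon^2$. Since $(1-a_\lambda)^2$ and $(1-a_\nu)^2$ are dominated by $1-a_\nu$, we get
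\[
\mu\leq\|\Phi_s(w)\|\leq\|\Phi_s(a_\lambda wa_\nu)\|+2\epsilon\|w\|\leq\|e_\xi w\xi\|+\epsilon+2\epsilon\|w\|.
\]
This proves (\ref{lower}).

Next, let $w\in K$ satisfy $\|w\|^2\leq\mu^2+\epsilon^2$. We claim that $w$ is within $6\epsilon$ of $Z$. Define a sesquilinear map $z\colon H\times H\to Z$ by $\langle z(\xi,\eta),z'\rangle=\langle w\xi,z'\eta\rangle$. For a unit vector $\xi$, we have $e_\xi w\xi=z(\xi,\xi)\xi$, so (\ref{lower}) gives
\[
\|w\xi-z(\xi,\xi)\xi\|\leq\epsilon.
\]
It follows that $\|z(\xi,\eta)\|\leq\epsilon$ for every orthonormal pair $(\xi,\eta)$. Applying this also to $(\eta,\xi)$ and to the pair $(\xi\pm\eta)/\sqrt2$, we get $\|z(\xi,\xi)-z(\eta,\eta)\|\leq4\epsilon$. Hence, for fixed $\xi$, the operator $w-z(\xi,\xi)$ has norm at most $\epsilon$ on $\IC\xi$ and at most $5\epsilon$ on $\xi^\perp$. The claim follows.

Finally, take $w_n\in K$ with $\|w_n\|\to\mu$, and $z_n\in Z$ with $\|w_n-z_n\|\to0$. Since $\|(w_n+w_k)/2\|\geq\mu$, the parallelogram law in $Z$ shows that $(z_n)$ is a Cauchy sequence. Thus $(w_n)$ converges to an element of $K\cap Z$, and such an element is central.
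\end{proof}

\begin{cor}\label{cor av}
Suppose in addition that $B$ is stable. Let $\rho,\tau_1,\dots,\tau_n$ be finite index endomorphisms of $B$, let $c_1,\dots,c_n\in M(B)$, and let $\epsilon>0$. Then there are a column $s$ and elements $T_l\in(\tau_l,\rho)$ with
\[
\Big\|\sum_i\rho(s_i)^*c_l\tau_l(s_i)-T_l\Big\|<\epsilon\qquad(l=1,\dots,n).
\]
\end{cor}
\begin{proof}
Let $Y_l$ be $B$ with the actions $b\cdot c\cdot b'=\rho(b)c\tau_l(b')$ and the inner product $\tau_l^{-1}(E_{\tau_l}(c^*c'))$. Since the index is finite, $Y_l$ is complete, and $M(B)$ embeds in $M(Y_l)$ as a closed subspace with an equivalent norm. This subspace is invariant under the maps $\Phi_s$, and its central elements form $(\tau_l,\rho)$. Apply Theorem \ref{average} to $(c_l)_l\in M(\bigoplus_lY_l)$.
\end{proof}

\section{Discrete inclusions of simple \Cs-algebras}\label{sec disc}
In this section, $B\subset A$ is an irreducible inclusion with a faithful conditional expectation $E$, and $B$ is $\sigma$-unital and simple. The map $D\mapsto D\otimes\IK$ identifies its intermediate algebras with those of $B\otimes\IK\subset A\otimes\IK$. We therefore assume that $B$ is stable, and apply the definitions below to other inclusions through their stabilizations.

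For an irreducible finite index endomorphism $\rho$ of $B$, put
\[
\cH_\rho:=\{v\in M(A)\mid vb=\rho(b)v\text{ for all }b\in B\}.
\]
For $v,w\in\cH_\rho$, both $w^*v$ and $E(vw^*)$ are scalars. We call these the first and the second inner product of $\cH_\rho$. We write $B\cH_\rho$ for the linear span of the products, and put $A_\fin:=\sum_\rho B\cH_\rho$, where $\rho$ runs over representatives of the unitary equivalence classes.

\begin{defn}\label{def disc}
The inclusion $B\subset A$ is \emph{discrete} if $A_\fin$ is dense in $A$. It is \emph{balanced} if, on each $\cH_\rho$, the two inner products are proportional.
\end{defn}

This is the formulation of discreteness in terms of sectors (compare \cite{ILP,HN}). The inclusion is balanced in the unimodular case, where $E(vw^*)=d(\rho)^{-1}w^*v$, and also when $\dim\cH_\rho\leq1$ for all $\rho$. The next lemma is adapted from \cite[Section 3]{ILP}.

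\begin{lem}\label{structure}
Let $v\in\cH_\rho$, $w\in\cH_\sigma$ and $b\in B$.
\begin{itemize}
\item[(1)] The space $\cH_\rho$ is finite dimensional, and $A_\fin$ is a $*$-algebra.
\item[(2)] If $\rho$ and $\sigma$ are inequivalent, then $E(vw^*)=0$ and $E(w^*bv)=0$.
\item[(3)] If $\rho=\sigma$, then $E(w^*bv)=(w^*v)R_\rho^*\overline\rho(b)R_\rho$.
\end{itemize}
\end{lem}
\begin{proof}
Put $\tilde v:=v^*\overline R_\rho\in\cH_{\overline\rho}$. By (F2), we have $\tilde v^*R_\rho=\overline R_\rho^*\rho(R_\rho)v=v/d(\rho)$. Hence $(bv)^*=d(\rho)R_\rho^*\overline\rho(b^*)\tilde v$ lies in $A_\fin$. By (F1), $A_\fin$ is closed under products. If $v$ is an isometry, then $E(vv^*)=E(\tilde v^*\tilde v)=\|\tilde v\|^2\geq d(\rho)^{-2}$. Orthonormal vectors for the first inner product are isometries with orthogonal ranges, so $\dim\cH_\rho\leq d(\rho)^2$.

For (2) and (3), note that $E(vw^*)\in(\sigma,\rho)$ and that
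\[
E(w^*bv)=d(\sigma)d(\rho)R_\sigma^*\overline\sigma(b)E(\tilde w\tilde v^*)R_\rho,\qquad E(\tilde w\tilde v^*)\in(\overline\rho,\overline\sigma).
\]
When $\rho=\sigma$, the scalar $E(\tilde w\tilde v^*)$ is found by putting $b=1$.
\end{proof}

From now on, let $B\subset A$ be discrete. For a basis $(v_j)$ of $\cH_\rho$ which is orthonormal for the second inner product, define
\[
P_\rho(x):=\sum_jE(xv_j^*)v_j\qquad(x\in A).
\]
This is a bounded projection onto $B\cH_\rho$ which annihilates the other summands of $A_\fin$. If $P_\rho(x)=0$ for all $\rho$, then $E(xA_\fin^*)=0$, and so $x=0$.

The idea of producing an element of $\cH_\rho$ by a twisted average is taken from the proof of \cite[Theorem 4.10]{Mu}.

\begin{thm}\label{fourier}
Let $X\subset A$ be a closed $B$-subbimodule, and put $\cL_\rho:=\{v\in\cH_\rho\mid Bv\subset X\}$. Then $P_\rho(X)=B\cL_\rho\subset X$ for every $\rho$.
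\end{thm}
\begin{proof}
Let $v\in\cH_\rho$ be orthogonal to $\cL_\rho$ for the second inner product. It suffices to show that $E(xv^*)=0$ for all $x\in X$. Suppose that $c:=E(xv^*)\neq0$. Replacing $x$ by $c^*x$, we may assume that $E(xv^*)$ is positive and nonzero. For $y\in M(A)$ and a column $s$, put
\[
\Psi_s(y):=\sum_i\rho(s_i)^*ys_i,\qquad\Lambda(y):=\rho^{-1}\big(E_\rho(E(yv^*))\big)\in M(B).
\]
The maps $\Psi_s$ are contractions which preserve the closed subspace $\widetilde X:=\{y\in M(A)\mid By\subset X\}$. They satisfy $\Lambda(\Psi_s(y))=\sum_is_i^*\Lambda(y)s_i$. The element $\Lambda(x)$ is positive and nonzero, and we normalize it to have norm one. By (\ref{column}), there is a column $s$ with $\|\Lambda(\Psi_s(x))-1\|\leq1/2$. Let $K$ be the norm closure of $\{\Psi_t\Psi_s(x)\mid t\text{ is a column}\}$. Then $K$ is a bounded subset of $\widetilde X$, and $\|\Lambda(y)-1\|\leq1/2$ for all $y\in K$.

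Given $\epsilon>0$, choose $x_0\in A_\fin$ with $\|x-x_0\|<\epsilon$. Then $\Psi_s(x_0)$ is a finite sum $\sum_lc_lv_l$ with $c_l\in M(B)$ and $v_l\in\cH_{\tau_l}$, and
\[
\Psi_t\Psi_s(x_0)=\sum_l\Big(\sum_i\rho(t_i)^*c_l\tau_l(t_i)\Big)v_l.
\]
Since $(\tau_l,\rho)v_l\subset\cH_\rho$, Corollary \ref{cor av} gives a column $t$ for which this element is within $\epsilon$ of $\cH_\rho$. So the distance between $K$ and $\cH_\rho$ is zero. As $\cH_\rho$ is finite dimensional, there is an element $w\in K\cap\cH_\rho\subset\cL_\rho$. Then $\Lambda(w)=E(wv^*)=0$, a contradiction.
\end{proof}

\begin{cor}\label{cor inter}
Let $D$ be an intermediate \Cs-algebra, and define $\cL_\rho$ with $X=D$. Then $D$ is simple and $D\cap A_\fin=\sum_\rho B\cL_\rho$. The inclusion $B\subset D$ is discrete if and only if $D\cap A_\fin$ is dense in $D$.
\end{cor}
\begin{proof}
A nonzero closed ideal $I$ of $D$ is a $B$-bimodule with $P_\id(I)=E(I)\neq0$. By Theorem \ref{fourier}, it contains $B$, so $I=D$. The remaining statements follow from Theorem \ref{fourier} and the equality $\cL_\rho=\cH_\rho\cap M(D)$.
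\end{proof}

The role of the two inner products in the next theorem is the same as in \cite[Section 3]{ILP}.

\begin{thm}\label{balanced}
Let $B\subset A$ be a balanced irreducible discrete inclusion, where $B$ is $\sigma$-unital and simple. For every intermediate \Cs-algebra $D$, the inclusion $B\subset D$ is discrete, and there is a conditional expectation $F\colon A\to D$ with $E\circ F=E$.
\end{thm}
\begin{proof}
Put $D_\fin:=D\cap A_\fin$ and $\cN:=\sum_\rho B\cL_\rho^\perp$. The orthogonal complements are the same for the two inner products. We have $A_\fin=D_\fin\oplus\cN$, and Lemma \ref{structure} gives $E(\cN D_\fin)=0=E(D_\fin\cN)$. Since $E$ is faithful,
\[
\cN=\{x\in A_\fin\mid E(xD_\fin)=0\}=\{x\in A_\fin\mid E(D_\fin x)=0\}.
\]
Thus $\cN$ is a $D_\fin$-bimodule, and $E(\cN)=0$. Let $F$ be the projection onto $D_\fin$ along $\cN$. Then
\[
E(y_1^*F(x)y_2)=E(y_1^*xy_2)\qquad(x\in A_\fin,\ y_1,y_2\in D_\fin).
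\]
The \Cs-algebra $\overline{D_\fin}$ acts faithfully on the Hilbert $B$-module obtained by completing $D_\fin$ with respect to $E$. Hence $\|F(x)\|\leq\|x\|$, and $F$ extends to a conditional expectation onto $\overline{D_\fin}$. It satisfies $E\circ F=E$ and commutes with every $P_\rho$. For $x\in D$, Theorem \ref{fourier} gives $P_\rho(x)\in D_\fin$, so $P_\rho(x-F(x))=0$ for all $\rho$. Therefore $x=F(x)$, and $D=\overline{D_\fin}$.
\end{proof}

\section{The Galois correspondence}\label{sec galois}
\begin{thm}\label{main}
Let $\alpha$ be a faithful action of a compact quantum group $\IG$ on a \Cs-algebra $A$. Suppose that $B:=A^\IG$ is simple and that $M(A)\cap B'=\IC$.
\begin{itemize}
\item[(1)] Every intermediate \Cs-algebra $D$ is simple, and there is a unique coideal $\cC$ with $D\cap A_\alg=A_\alg(\cC)$.
\item[(2)] The map $\cC\mapsto A(\cC)$ is injective. Its image consists of the intermediate algebras $D$ in which $D\cap A_\alg$ is dense. When $B$ is $\sigma$-unital, these are the ones for which $B\subset D$ is discrete.
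\item[(3)] If $\IG$ is of Kac type, or if its dual is centrally weakly amenable, then every intermediate \Cs-algebra is of the form $A(\cC)$.
\end{itemize}
\end{thm}
\begin{proof}
First, we reduce to the case where $B$ is $\sigma$-unital and stable. Fix a nonzero $b\in B_+$, and note that $BbB$ spans a dense subspace of $B$. Hence $X\mapsto\overline{bXb}$ is a bijection from the closed $B$-subbimodules of $A$ onto the closed $\overline{bBb}$-subbimodules of $\overline{bAb}$, with inverse $X\mapsto\overline{\rm span}\,BXB$. It respects intermediate algebras, their simplicity, and the subspaces $A_u$ and $A_u\cap A_\alg(\cC)$. The action on $\overline{bAb}$ is still faithful. If $T\in M(\overline{bAb})$ commutes with $\overline{bBb}$, then $cbx\mapsto c(Tb)x$, for $c\in B$ and $x\in A$, defines a multiplier of $A$ commuting with $B$. So $T$ is a scalar. We may thus replace $A$ by $\overline{bAb}\otimes\IK$.

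We now use Lemma A in the Appendix. It gives, for each irreducible $u$, a row $V_u=(v_1,\dots,v_n)$ of isometries spanning a space $\cH_{\rho_u}$, with $A_u=B\cH_{\rho_u}$. In particular, $B\subset A$ is discrete and $A_\fin=A_\alg$. If $\cC$ is given by (\ref{coideal}), then
\begin{equation}\label{galois}
A_\alg(\cC)=\sum_uBV_uL_u.
\end{equation}
Since the projections $P_{\rho_u}$ are bounded, $A(\cC)\cap A_\alg=A_\alg(\cC)$, and this space determines $\cC$.

Let $D$ be an intermediate algebra. By Corollary \ref{cor inter}, it is simple, and $D\cap A_\alg$ equals the right-hand side of (\ref{galois}) for some subspaces $L_u$. The space $\cC$ defined by (\ref{coideal}) is the span of the slices of $\alpha(D\cap A_\alg)$, so it is unital and self-adjoint. Let $\eta\in L_u$ and $\eta'\in L_{u'}$, and let $a\in B$ be strictly positive. Then $x:=a(V_u\eta)(V_{u'}\eta')$ belongs to $D\cap A_\alg$, and
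\[
\alpha(x)=\sum_{i,j}av_iv'_j\otimes(u\eta)_i(u'\eta')_j.
\]
The elements $av_iv_j'$ are linearly independent, so $(u\eta)_i(u'\eta')_j\in\cC$. Thus $\cC$ is a coideal. Together with Corollary \ref{cor inter}, this proves (1) and (2).

If $\IG$ is of Kac type, then (\ref{haar}) gives $E(v_iv_j^*)=\delta_{ij}/n$. So the inclusion is balanced, and Theorem \ref{balanced} applies. If the dual is centrally weakly amenable, let $m_\nu$ be the multipliers of $C(\IG)$ given by the functions $\theta_\nu$, and put $T_\nu:=\sum_u\theta_\nu(u)P_{\rho_u}$. Since $\alpha\circ T_\nu=(\id\otimes m_\nu)\circ\alpha$, the maps $T_\nu$ are uniformly bounded, and they converge pointwise to the identity. By Theorem \ref{fourier}, they map $D$ into $D\cap A_\alg$. This proves (3).
\end{proof}

\begin{cor}\label{cor group}
Let a compact group $G$ act faithfully on a \Cs-algebra $A$, with $A^G$ simple and $M(A)\cap(A^G)'=\IC$. Then $H\mapsto A^H$ is a bijection from the closed subgroups of $G$ onto the intermediate \Cs-algebras of $A^G\subset A$, and these are all simple.
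\end{cor}
\begin{proof}
By the Stone-Weierstrass theorem, the coideals are exactly the algebras $\cO(G)\cap C(G/H)$ with $H$ closed. The corresponding intermediate algebra is $A^H$.
\end{proof}

\begin{exa}
The duals of $SU_q(2)$, $O_F^+$ and $U_F^+$ are centrally weakly amenable \cite{DFY}, so Theorem \ref{main} (3) applies to them.

For another example, take commuting actions on $A$ of a compact group $G$, acting faithfully, and of a discrete group $\Gamma$. Then $A^G$ is the fixed point algebra of a faithful action of $G\times\widehat\Gamma$ on $A\rtimes_r\Gamma$, and this quantum group is of Kac type. If $A^G$ is simple and $A^G\subset A\rtimes_r\Gamma$ is irreducible, the intermediate algebras therefore correspond to the coideals of $G\times\widehat\Gamma$. For abelian $G$, these inclusions are treated in \cite{KM}.
\end{exa}

\section{An intermediate inclusion which is not discrete}\label{sec counter}
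\begin{thm}\label{counter}
There are a compact quantum group $\IG$ and a faithful action of $\IG$ on a unital separable simple \Cs-algebra $A$ with the following properties.
\begin{itemize}
\item[(1)] The algebra $A^\IG$ is simple, and $A\cap(A^\IG)'=\IC$.
\item[(2)] There is an intermediate \Cs-algebra $D$ in which $D\cap A_\alg$ is not dense.
\end{itemize}
In particular, $D\neq A(\cC)$ for every coideal $\cC$, and $A^\IG\subset D$ is not discrete.
\end{thm}

The construction has three steps. We first find an inclusion $D_1\subset A_1$, coming from a coideal, in which one can write a sign that $A_1$ can read and that a random mask hides from $D_1$. We then place copies of it at the vertices of expanders, and use the signs at neighboring vertices as the masks. Finally, a free product makes the action minimal.

Throughout this section, $k=10$, $m=2^k$ and $J=\{\pm1\}^k$.

\subsection{A coideal without conditional expectation}
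\begin{prop}\label{gadget}
There are a compact quantum group $\IG_0$, with $C(\IG_0)$ separable, and a coideal $\cC_0$ with the following property. Put
\[
A_1:=\IM_m\otimes C(\IG_0),\qquad D_1:=\IM_m\otimes\overline{\cC_0}.
\]
There are self-adjoint contractions $z\in A_1$ and $d_j\in D_1$, and states $\phi$ and $\psi_{\pm,j}$ of $D_1$, for $j\in J$, such that
\begin{itemize}
\item[(a)] $\|d_j-z\|\leq3/4$ for all $j$,
\item[(b)] $\phi(d_j)=0$ and $\psi_{\pm,j}(d_j)=\pm(1-1/m)$ for all $j$,
\item[(c)] $\frac1m\sum_j\psi_{+,j}=\frac1m\sum_j\psi_{-,j}=\phi$.
\end{itemize}
\end{prop}
\begin{proof}
Let $N\subset\IM_m$ be a maximal abelian subalgebra with minimal projections $(q_j)_{j\in J}$. Choose a unit vector $\xi$ with $\|q_j\xi\|^2=1/m$ for all $j$, and let $f$ be the projection onto $\xi^\perp$. Consider the faithful state
\[
\varphi(b):=\Big(1-\frac1m\Big)\langle b\xi,\xi\rangle+\frac1{m^2}\Tr(b).
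\]
It satisfies $\varphi(q_j)=1/m$ and $\varphi(f)\leq1/m$. Write $\varphi=\Tr(Q\,\cdot)/\Tr\,Q$ with $\Tr\,Q=\Tr\,Q^{-1}$, and put $\varphi':=\Tr(Q^{-1}\cdot)/\Tr\,Q$.

Let $\IH$ be the free unitary quantum group whose fundamental representation $u\in\IM_m\otimes\cO(\IH)$ has the matrix $Q$ \cite{Ba}. It acts on $\IM_m$ by $\beta(b):=u(b\otimes1)u^*$, and $(\id\otimes h)\beta(b)=\varphi(b)1$ by (\ref{haar}). In particular, $\varphi$ is invariant. The entries of the elements of $\beta(N)$ generate a coideal $\cC_\IH$, and $\IM_m\odot\cC_\IH$ is the algebra generated by $\IM_m\otimes1$ and $\beta(N)$. We claim that
\begin{equation}\label{centralizer}
(\varphi'\otimes h)(\beta(b)y)=(\varphi'\otimes h)(y\beta(b))\qquad(b\in N,\ y\in\IM_m\odot\cC_\IH).
\end{equation}

Put $\Theta(y):=(\id\otimes h)(u^*yu)$, so that $\Theta(\beta(b)y\beta(b'))=b\Theta(y)b'$. In a basis diagonalizing $Q$, (\ref{haar}) gives
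\[
\varphi(\Theta(a\otimes c))=\sum_{i,i',l}\frac{Q_la_{ii'}}{\Tr\,Q}h(u_{il}^*cu_{i'l})=\sum_{i,i',l}\frac{a_{ii'}}{Q_{i'}\Tr\,Q}h(u_{i'l}u_{il}^*c)=\varphi'(a)h(c).
\]
Hence $\varphi'\otimes h=\varphi\circ\Theta$. As $N$ is abelian, (\ref{centralizer}) will follow from $\Theta(\IM_m\odot\cC_\IH)\subset N$. Fix $a_0,\dots,a_r\in\IM_m$, put $w_i:=u^*(a_i\otimes1)u$, and consider
\[
T(b_1\otimes\dots\otimes b_r):=\Theta(a_0\beta(b_1)a_1\cdots\beta(b_r)a_r)=(\id\otimes h)(w_0b_1w_1\cdots b_rw_r).
\]
We have
\[
(\id\otimes\Delta)(w_0b_1\cdots b_rw_r)=u_{13}^*(w_0)_{12}\beta(b_1)_{13}\cdots\beta(b_r)_{13}(w_r)_{12}u_{13}.
\]
Applying $h$ to the second leg, we see that $T\colon\IM_m^{\otimes r}\to\IM_m$ is an intertwiner from $(u\otimes\overline u)^{\otimes r}$ to $u\otimes\overline u$. By \cite{Ba}, these intertwiners are spanned by the noncrossing pairings. A cap joining two adjacent inputs is either the multiplication of $\IM_m$ or a multiple of $\varphi$. So each pairing is, up to a scalar, a composition of multiplications, copies of $\varphi$ and the unit. Thus $T(N^{\otimes r})\subset N$, and the claim is proved.

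Let $\IG_0$ be the free product of two copies $\IH_+$ and $\IH_-$ of $\IH$. The algebra $C(\IG_0)$ is the reduced free product with respect to the Haar states \cite{W1}. Let $\beta_\pm\colon\IM_m\to A_1$ and $\cC_\pm$ be the two copies of $\beta$ and $\cC_\IH$. Let $\cC_0$ be the coideal generated by $\cC_+$ and $\cC_-$, and put $\phi:=\varphi'\otimes h$, a faithful state of $A_1$. The canonical expectation onto $C(\IH_\pm)$ maps $\cC_0$ into $\cC_\pm$. By (\ref{centralizer}), the algebras $\beta_\pm(N)$ therefore lie in the centralizer of $\phi|_{D_1}$. If $\varphi(b)=0$, then the entries of $\beta_\pm(b)$ are centered. So $\beta_+(\IM_m)$ and $\beta_-(\IM_m)$ are free for $\phi$, and $\phi\circ\beta_\pm=\varphi$. Define
\[
d_j:=\beta_+(q_j)-\beta_-(q_j),\quad z:=\tfrac12(\beta_+(f)-\beta_-(f)),\quad\psi_{\pm,j}:=m\,\phi(\beta_\pm(q_j)\,\cdot\,)|_{D_1}.
\]
By the centralizer property, the $\psi_{\pm,j}$ are states. Then (c) is clear, and (b) follows from freeness.

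For (a), put $a_j:=q_j-f/2$. The positive operator $a_j+1/2=q_j+(1-f)/2$ has the same norm as the Gram matrix of two vectors with squared norms $1$ and $1/2$ and inner product of modulus $(2m)^{-1/2}$. Hence $\|a_j\|\leq1/2+m^{-1/2}$. Also $|\varphi(a_j)|\leq m^{-1}$ and $\varphi(a_j^2)^{1/2}\leq\frac32m^{-1/2}$. We have $d_j-z=\beta_+(a_j^\circ)-\beta_-(a_j^\circ)$ with $a_j^\circ:=a_j-\varphi(a_j)$. So (\ref{voi}) gives
\[
\|d_j-z\|\leq\tfrac12+m^{-1/2}+m^{-1}+3\sqrt2\,m^{-1/2}<\tfrac34.\qedhere
\]
\end{proof}

\subsection{Crossed products by a non-exact group}
Choose elements $s_1,s_2,t_1,t_1',\dots,t_k,t_k'$ which freely generate a subgroup $\IF$ of $SL_2(\IZ)$. For primes $\ell$, consider the Cayley graphs of $SL_2(\IZ/\ell)$ with respect to these $2k+2$ elements. For large $\ell$, the edges labeled $s_1$ and $s_2$ already form a family of expanders \cite{BG}, so the diameters are $O(\log\ell)$. The girths are at least a constant times $\log\ell$, because the entries of a word grow at most exponentially in its length.

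Osajda's theorem \cite{Os} states the following. If a sequence of finite connected graphs of bounded degree has girth tending to infinity and bounded ratio of diameter to girth, then a subsequence embeds isometrically in the Cayley graph of a finitely generated group. We thus obtain a finitely generated group $\Gamma$ containing copies $Y_n$ of infinitely many of our graphs. After left translations, they are disjoint. The group $\IF$ acts on $Y:=\bigsqcup_nY_n$ from the right, and we write this action as $y\mapsto y^w$. For each $w\in\IF$, the element $y^{-1}y^w\in\Gamma$ takes only finitely many values. Define an operator on $l^2(Y)$ by
\[
(Tg)(y):=\frac12g(y)+\frac18\sum_{s\in\{s_1^{\pm1},s_2^{\pm1}\}}g(y^s).
\]
Let $p_n$ be the projection onto the constant functions in $l^2(Y_n)$, and put $p:=\bigoplus_np_n$. By expansion, there is $\kappa<1$ such that
\begin{equation}\label{gap}
\|T^R-p\|\leq\kappa^R\qquad(R\geq1).
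\end{equation}
The projection $p$ is a ghost projection of the kind used in \cite{HLS}.

Let $\Omega:=\{\pm1\}^Y$ with the uniform product measure, and let $\chi_y\in C(\Omega)$ be the coordinate functions. The group $\Gamma$ acts on $l^\infty(\Gamma,C(\Omega))$ by $(\gamma g)(y)=g(y\gamma)$. Let $\cP$ be the unital $\Gamma$-invariant \Cs-subalgebra generated by
\begin{itemize}
\item the ideal $c_0(\Gamma,C(\Omega))$,
\item the indicator functions of the sets $\{y\in Y\mid y^w=y\gamma\}$, for $w\in\IF$ and $\gamma\in\Gamma$,
\item the functions $y\mapsto\chi_y\chi_{y^{s_1}}$ and $y\mapsto\chi_y\chi_{y^{s_2}}$ on $Y$, extended by zero.
\end{itemize}
It is separable. Let $\Gamma$ act by left shifts $\sigma_\gamma$ on $\cA:=\bigotimes_\Gamma A_1$ and $\cD:=\bigotimes_\Gamma D_1$, and write $a^{(y)}$ for the copy of $a\in A_1$ at $y$. Put
\[
\fA:=(\cP\otimes\cA)\rtimes_r\Gamma,\qquad\fD:=(\cP\otimes\cD)\rtimes_r\Gamma\subset\fA.
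\]

We identify $g\otimes a\in\cP\otimes\cA$ with the function $y\mapsto g(y)\otimes\sigma_y(a)$. This is an equivariant embedding into $l^\infty(\Gamma,C(\Omega)\otimes\cA)$. The regular representation induced from evaluation at the unit of $\Gamma$ is faithful. It realizes $\fA$ as an algebra of $\Gamma\times\Gamma$ matrices over $C(\Omega)\otimes\cA$, where $a\lambda_\gamma$ has the entry $a(y)$ at $(y,y\gamma)$. This algebra contains all finite matrices. It also contains $T$, and hence $p$ by (\ref{gap}). If $a\in\cP\otimes\cA$ and $w\in\IF$, then $y\mapsto a(y^w)$, extended by zero outside $Y$, is again in $\cP\otimes\cA$.

\begin{prop}\label{element}
There is an element $x\in\fA\setminus\fD$ all of whose Fourier coefficients belong to $\cP\otimes\cD$.
\end{prop}

For a function $a$ on $Y$, write $\langle a\rangle_n:=|Y_n|^{-1}\sum_{y\in Y_n}a(y)$. Let $j(y):=(\chi_{y^{t_i}}\chi_{y^{t_i'}})_{i=1}^k$, a continuous $J$-valued function on $\Omega$. Define
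\[
W_n:=\big\langle\chi_y\,d_{j(y)}^{(y)}\big\rangle_n\in C(\Omega)\otimes\cD,\qquad Z_n:=\big\langle\chi_y\,z^{(y)}\big\rangle_n\in C(\Omega)\otimes\cA,
\]
and
\[
x_n:=\big(|W_n|-\tfrac34\big)_+,\qquad x:=\bigoplus_np_n\otimes x_n.
\]

\begin{lem}\label{in A}
The element $x$ belongs to $\fA$, and its Fourier coefficients belong to $\cP\otimes\cD$.
\end{lem}
\begin{proof}
Let $\fM$ be the set of bounded sequences $(b_n)$ in $C(\Omega)\otimes\cA$ with $\bigoplus_np_n\otimes b_n\in\fA$. It is a unital \Cs-algebra containing the null sequences. For $a\in\cP\otimes\cA$, we have $pap=\bigoplus_np_n\otimes\langle a\rangle_n$, so $(\langle a\rangle_n)_n\in\fM$. We claim that, for every finite set $S\subset\IF$ and every $a\in A_1$,
\begin{equation}\label{decode}
\Big(Z_n^{|S|}\Big\langle\Big(\prod_{w\in S}\chi_{y^w}\Big)a^{(y)}\Big\rangle_n\Big)_n\in\fM.
\end{equation}

Let $g(y):=\chi_yz^{(y)}$, and put $g_R(y):=\chi_y(T^Rg)(y)$. This is a convex combination of the functions $y\mapsto\chi_y\chi_{y^w}z^{(y^w)}$, where $w$ is a word in $s_1,s_2$. For such $w$, the function $\chi_y\chi_{y^w}$ is a telescoping product of elements of $\cP$. Hence $g_R\in\cP\otimes\cA$. The elements $\chi_y$ and $z^{(y)}$ generate a commutative \Cs-algebra. Applying (\ref{gap}) at each point of its spectrum, we get
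\[
\big\langle|g_R(y)-Z_n\chi_y|^2\big\rangle_n\leq\kappa^{2R}.
\]
Put $b(y):=\prod_{w\in S}g_R(y^w)-\prod_{w\in S}Z_n\chi_{y^w}$ for $y\in Y_n$. All the factors are contractions, and each $w$ permutes $Y_n$. So $\|\langle bb^*\rangle_n\|^{1/2}\leq|S|\kappa^R$. By the Cauchy-Schwarz inequality,
\[
\big\|\langle b(y)a^{(y)}\rangle_n\big\|\leq|S|\kappa^R\|a\|
\]
for all $n$. The function $y\mapsto(\prod_{w\in S}g_R(y^w))a^{(y)}$ is in $\cP\otimes\cA$. Letting $R\to\infty$, we get (\ref{decode}).

Taking $S=\{1\}$ and $a=z$ gives $(Z_n^2)\in\fM$. For $I\subset\{1,\dots,k\}$, put $j_I:=\prod_{i\in I}j_i$, and expand $d_j=\sum_Ij_I\hat d_I$. This writes $W_n$ as a sum of averages as in (\ref{decode}), with $a=\hat d_I$ and $S=\{1\}\cup\{t_i,t_i'\mid i\in I\}$. Each $|S|$ is odd and at most $r:=2k+1$. Hence $(Z_n^rW_n)\in\fM$.

Operators at different sites commute, so $\|[Z_n,W_n]\|\leq2/|Y_n|$. Thus, modulo null sequences, $(Z_n)$ and $(W_n)$ define commuting self-adjoint elements $Z$ and $W$. By (a), every point $(\zeta,\omega)$ of their joint spectrum satisfies $|\omega-\zeta|\leq3/4$. The function $(|\omega|-3/4)_+$ therefore vanishes where $\zeta=0$. Where $\zeta\neq0$, it is determined by $\zeta^2$ and $\zeta^r\omega$. By the Stone-Weierstrass theorem, $(|W|-3/4)_+$ lies in $C^*(1,Z^2,Z^rW)$. Hence $(x_n)\in\fM$, that is, $x\in\fA$.

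The nonzero matrix entries of $x$ are the elements $x_n/|Y_n|$. So each Fourier coefficient of $x$ lies in $c_0(\Gamma,C(\Omega)\otimes\cD)\subset\cP\otimes\cD$.
\end{proof}

For $\chi\in\Omega$, define product states of $\cD$ by
\[
\Psi^0:=\bigotimes_{y\in\Gamma}\phi,\qquad\Psi_n^\chi:=\bigotimes_{y\in Y_n}\psi_{\chi_y,j(y)}\otimes\bigotimes_{y\notin Y_n}\phi.
\]
For a bounded matrix $X$ over $C(\Omega)\otimes\cD$, put $X_n:=|Y_n|^{-1}\sum_{y,y'\in Y_n}X_{y,y'}$, and define states
\[
\omega_n^0(X):=\int_\Omega\Psi^0(X_n(\chi))\,d\chi,\qquad\omega_n^1(X):=\int_\Omega\Psi_n^\chi(X_n(\chi))\,d\chi.
\]

\begin{lem}\label{hidden}
For every $X\in\fD$, we have $\omega_n^1(X)-\omega_n^0(X)\to0$.
\end{lem}
\begin{proof}
By density, we may assume that $X=(g\otimes d)\lambda_\gamma$, where $d$ is an elementary tensor, and $g$ is either in $c_0(\Gamma,C(\Omega))$ or a product of translates of the other generators of $\cP$. In the first case, both states tend to zero.

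In the second case, there is $L$ such that each nonzero entry of $X$ has the form $G\otimes\bigotimes_{y\in S}c_y^{(y)}$. Here $|S|\leq L$, and $G$ is a product of at most $L$ functions $\chi_y\chi_{y^s}$ with $s\in\{s_1,s_2\}$. We show that
\[
\int G(\chi)\,\Psi_n^\chi\Big(\bigotimes_{y\in S}c_y^{(y)}\Big)\,d\chi=\int G(\chi)\,d\chi\prod_{y\in S}\phi(c_y)
\]
as soon as the girth of $Y_n$ exceeds $(2k+1)L$. This will prove the lemma.

By (c), there are scalars $\lambda_{y,I}(\pm)$ with
\[
\psi_{\pm,j}(c_y)=\phi(c_y)+\sum_{I\neq\emptyset}\lambda_{y,I}(\pm)\,j_I.
\]
Insert this in the left-hand side and expand. One term is the right-hand side. Each of the others is a multiple of the integral of
\begin{equation}\label{term}
G(\chi)\prod_{y\in S'}\Big(\lambda_{y,I_y}(\chi_y)\prod_{i\in I_y}\chi_{y^{t_i}}\chi_{y^{t_i'}}\Big),
\end{equation}
where $S'\subset S\cap Y_n$ and the sets $I_y$ are nonempty.

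Consider the edges $\{y,y^s\}$ of $Y_n$ which occur in $G$, together with the edges $\{y,y^{t_i}\}$ and $\{y,y^{t_i'}\}$ for $y\in S'$ and $i\in I_y$. There are at most $(2k+1)L$ of them, so they form a forest. Contract the edges of the first kind. The result is a forest with at least one edge, so it has a leaf, which we regard as a subset $C\subset Y_n$. Each point of $S'$ is incident to at least two edges of the second kind, so $C\cap S'=\emptyset$. Therefore exactly one of the factors $\chi_{y^{t_i}}$, $\chi_{y^{t_i'}}$ in (\ref{term}) is indexed by a point of $C$. Reversing all the signs on $C$ preserves the measure, the function $G$, and the factors $\lambda_{y,I_y}(\chi_y)$. So it changes the sign of (\ref{term}), and the integral is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{element}]
By Lemma \ref{in A}, it remains to show that $x\notin\fD$. Since $x_n\geq W_n-3/4$, (b) gives
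\[
\omega_n^1(x)\geq1-\frac1m-\frac34>\frac15.
\]
On the other hand, $x_n\leq|W_n|$, and $\Psi^0(W_n(\chi)^2)\leq1/|Y_n|$ because $\phi(d_j)=0$. So $\omega_n^0(x)\to0$. By Lemma \ref{hidden}, $x\notin\fD$.
\end{proof}

\subsection{A minimal action}
The free product construction below goes back to Ueda \cite{Ue}. For compact groups it also appears in \cite[Section 4]{Mu}.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\IG$ be the crossed product quantum group \cite{W2} given by
\[
C(\IG):=\Big(\bigotimes_\Gamma C(\IG_0)\Big)\rtimes_r\Gamma,\qquad\Delta(c\lambda_\gamma)=\Delta(c)(\lambda_\gamma\otimes\lambda_\gamma).
\]
The copies of $\cC_0$ and the unitaries $\lambda_\gamma$ generate a coideal $\cC$ of $\IG$. Put $\cP_1:=\cP\otimes\bigotimes_\Gamma\IM_m$, so that $\fA=(\cP_1\otimes\bigotimes_\Gamma C(\IG_0))\rtimes_r\Gamma$. The formula $\alpha(gc)=(g\otimes1)\Delta(c)$, for $g\in\cP_1$ and $c\in C(\IG)$, defines a faithful action of $\IG$ on $\fA$. Indeed, it is the map induced by $\id\otimes\Delta$ on reduced crossed products, followed by the inclusion given by the diagonal subgroup $\Gamma\subset\Gamma\times\Gamma$. We have $\fA^\IG=\cP_1$, and $\fA_\alg$ is identified with $\cP_1\odot\cO(\IG)$ as a comodule. Applying the counit, we see that $\fA_\alg(\cC)=\cP_1\odot\cC$. Hence $\fA(\cC)=\fD$.

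Composing $E$ with a faithful state of $\cP_1$, we get a faithful invariant state $\omega$ of $\fA$. Let $C$ be the reduced group \Cs-algebra of the free group on generators $w_1,w_2,\dots$, with its trace $\tau$. Put
\[
(A,\omega):=(\fA,\omega)*(C,\tau).
\]
Since $(\omega\otimes\id)\alpha=\omega(\cdot)1$ on $\fA$, the algebras $\alpha(\fA)$ and $C\otimes1$ are free for the faithful state $\omega\otimes h$. So $\alpha$ extends to an injective $*$-homomorphism $A\to A\otimes C(\IG)$ fixing $C$. It is a faithful action, because it restricts to a Hopf algebra coaction on the dense algebra generated by $\fA_\alg$ and $C$. The canonical conditional expectation $F\colon A\to\fA$ is equivariant, as one checks on reduced words.

Let $a$ be a self-adjoint element of the algebra generated by $\fA$ and $w_1^{\pm1},\dots,w_l^{\pm1}$. The elements $w_iaw_i^*$, for $i>l$, are free and have the same distribution as $a$. By (\ref{voi}), their averages converge to $\omega(a)$ in norm. By density, $\omega(a)$ lies in the closed convex hull of $\{w_iaw_i^*\}_i$ for every self-adjoint $a\in A$. Since $\omega$ is faithful and $C\subset A^\IG$, both $A^\IG$ and $A$ are simple, and $A\cap(A^\IG)'=\IC$. This proves (1).

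Let $\cC'$ be the commutant of $\cC$ on $L^2(\IG)$, and define
\[
D:=\{a\in A\mid\alpha(a)\text{ commutes with }1\otimes\cC'\}.
\]
This is a \Cs-algebra containing $A^\IG$. By (\ref{coideal}) and the orthogonality relations, $\cC''\cap\cO(\IG)=\cC$. Hence $D\cap A_\alg=A_\alg(\cC)$.

Let $x\in\fA$ be the element in Proposition \ref{element}, and let $E_\gamma$ denote the Fourier coefficient maps of $\fA$. Then
\[
(E_\gamma\otimes\id)\alpha(x)=\alpha(E_\gamma(x))(1\otimes\lambda_\gamma)\in\fA\otimes\overline\cC.
\]
So for $t\in\cC'$, the commutator $[\alpha(x),1\otimes t]$ is annihilated by every $E_\gamma\otimes\id$, and it is zero. Thus $x\in D$. If $x$ were in $A(\cC)$, then $x=F(x)\in\fA(\cC)=\fD$, contrary to Proposition \ref{element}. This proves (2). The last assertion follows from Theorem \ref{main} (2).
\end{proof}

\section*{Appendix}
We construct the Hilbert spaces used in the proof of Theorem \ref{main}. The argument is the quantum group version of the standard one, for which see \cite[Lemma B]{Mu}.

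\begin{alem}
In the setting of Theorem \ref{main}, suppose that $B$ is $\sigma$-unital and stable. For each irreducible representation $u$ of dimension $n$, there are isometries $v_1,\dots,v_n\in M(A)$ with
\[
\sum_iv_iv_i^*=1,\qquad\alpha(v_j)=\sum_iv_i\otimes u_{ij}.
\]
The endomorphisms $\rho_u(b):=\sum_iv_ibv_i^*$ of $B$ are irreducible, of finite index, and pairwise inequivalent. Moreover, $\cH_{\rho_u}=\mathrm{span}\{v_i\}_i$ and $A_u=B\cH_{\rho_u}$, and $\cH_\rho=0$ if $\rho$ is not equivalent to any $\rho_u$.
\end{alem}
\begin{proof}
Applying $\alpha$ entrywise, put
\[
\cX:=\{x\in\IM_{1,n}(A)\mid\alpha(x)=xu\},\qquad B_u:=\{y\in\IM_n(A)\mid\alpha(y)=u^*yu\}.
\]
Then $\cX$ is a $B$-$B_u$-bimodule with $\cX\cX^*\subset B$ and $\cX^*\cX\subset B_u$. The first of these inclusions shows that $B\subset A$ is nondegenerate. The algebra $B_u$ contains $1\otimes B$, so it is $\sigma$-unital and stable. On $B_u$, the map $\id\otimes E$ is the slice map of the faithful state $a\mapsto(\id\otimes h)(u^*(a\otimes1)u)$ of $\IM_n$. It is therefore a conditional expectation onto $1\otimes B$ of finite index. An element of $M(B_u)\cap(1\otimes B)'$ is a scalar matrix commuting with $u$, hence a scalar. By (F3), $B_u$ is simple.

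Suppose that $A_u\neq0$. Then $\cX$ is an imprimitivity bimodule between $\sigma$-unital stable \Cs-algebras. By \cite[Section 3]{BGR}, the two corner projections of its linking algebra are equivalent in the multiplier algebra. This gives a row $V=(v_1,\dots,v_n)$ over $M(A)$ with $VV^*=1$, $V^*V=1_n$ and $\alpha(V)=Vu$. The isomorphism $\mathrm{Ad}\,V\colon B_u\to B$ carries $1\otimes B$ onto $\rho_u(B)$, so $\rho_u$ is irreducible and of finite index. For $v\in\cH_{\rho_u}$, each $v_i^*v$ is a scalar, so $v\in\mathrm{span}\{v_i\}_i$. For $x\in\cX$, we have $x=(xV^*)V$, so $A_u=B\cH_{\rho_u}$. A unitary in $(\rho_u,\rho_{u'})$ maps $\cH_{\rho_u}$ equivariantly onto $\cH_{\rho_{u'}}$, which forces $u\cong u'$.

The set of $u$ with $A_u\neq0$ is closed under conjugation. It is also closed under irreducible summands of tensor products, because the isometries $v_iv_j'$ span a copy of $u\otimes u'$. The coefficients of these $u$ thus span a $*$-algebra, which is dense in $C(\IG)$ by faithfulness. By the orthogonality relations, every $u$ occurs. Finally, if $\rho$ is not equivalent to any $\rho_u$ and $v\in\cH_\rho$, then $E(A_\alg v^*)=0$ by Lemma \ref{structure} (2), so $v=0$.
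\end{proof}

\end{document}
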